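\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Pl}{\operatorname{Pl}}
\newcommand{\hk}{\mathsf{h}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cE}{\mathcal{E}}

\title{Quantum query complexity of symmetric problems\\ with two-register oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Copeland and Pommersheim gave a character formula for the best probability with which $t$ quantum queries identify the coset of $H$ containing a hidden element $g$ of a finite group $G$. Their theorem requires the oracles to form a group. We extend it to the standard two-register oracle $|x,b\rangle\mapsto|x,b+gx\rangle$ of a permutation group, for which this hypothesis generally fails. The formula remains an upper bound for every $H$. For normal $H$ it is attained with $2t$ queries and no access to $g^{-1}$, and the factor $2$ can be traded for an additive entropy term. For identifying an element of $S_n$ this term is $O(\log n)$, so the formula is asymptotically exact: about $n-2\sqrt n$ standard queries are necessary and sufficient, with a Tracy--Widom transition. In general the factor $2$ is optimal, because the sign of a permutation needs $n-o(n)$ standard queries. Without normality the largest gap between the two models is $\Theta(\log|G:H|)$.
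\end{abstract}

\section{Introduction}

A quantum computer can be given access to an unknown permutation $g$ in two natural ways. An \emph{in-place} oracle overwrites its input $x$ with $gx$. A \emph{two-register} oracle keeps $x$ and adds $gx$ to a second register. The second is the standard model, since it can be built from any classical circuit for $g$. Classically the two give the same information. Does the choice affect how quickly a quantum computer can learn about $g$?

We study this question for \emph{coset identification}, in which $g$ is drawn from a finite group $G$ and the learner must name its left coset modulo a subgroup $H$. The main theorem of Copeland and Pommersheim \cite{CP}, which extends Zhandry's result for abelian groups \cite{Zha}, expresses the optimal $t$-query success probability $P_t$ in terms of characters. It assumes that the oracles form a representation of $G$. In-place oracles do so, but two-register oracles usually do not. Section 2 of \cite{CP} points this out and asks how the two models compare.

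Our main result, Theorem \ref{main}, carries the formula over to the two-register model. First, $P_t$ bounds the success probability for every family of oracles whose entries are linear in those of the representation, whether or not the family is a group. Second, if $H$ is normal then $2t$ two-register queries achieve $P_t$. This holds for every permutation group and includes the problem of identifying $g$ itself. Third, for normal $H$, $t+L$ queries nearly achieve $P_t$ once $L$ is large compared with a relative entropy that depends only on characters.

The third statement settles the standard query complexity of learning a permutation of $n$ points, up to $o(n^{1/6})$. For error $\epsilon$ it is
\[
n-2\sqrt n-F^{-1}(\epsilon)\,n^{1/6}+o(n^{1/6}),
\]
where $F$ is the Tracy--Widom distribution function. This matches the in-place answer of \cite{CP}. We know of no earlier two-register algorithm that saves more than a bounded number of the $n-1$ classical queries.

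We also show that the second statement is sharp. The sign of a permutation can be found with $\lfloor n/2\rfloor$ in-place queries \cite{CP}, but we prove that it needs $n-O(n^{5/6})$ two-register queries. The polynomial method gives only $\lfloor n/2\rfloor$ here. Thus the formula cannot hold verbatim for two-register oracles, and the factor $2$ cannot be lowered. For subgroups that are not normal, we show that the worst ratio between the two complexities is $\Theta(\log|G:H|)$.

Earlier work goes in two directions. Chiribella, D'Ariano and Perinotti \cite{CDP} proved that parallel strategies are optimal for estimating a group element. Bavaresco, Murao and Quintino \cite{BMQ} and Hayashi \cite{Hay} extended this to strategies with indefinite causal order, and the formula of \cite{CP} has been evaluated in further cases \cite{CHL,Bae}. These results all concern oracles that form a group. In the other direction, simulating one query of either kind with forward queries of the other kind costs $\Theta(\sqrt n)$ \cite{KKVB,HRY}. There are promise problems with exponential gaps in favor of in-place access \cite{Aar} and in favor of two-register access \cite{EGR}. So our constant-factor result cannot come from simulating the oracle. It comes from matching the inner products of the algorithm's states.

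Several of our tools are borrowed. The upper bound is an instance of the polynomial method \cite{BBCMW}. Describing algorithms by Gram matrices is due to Barnum, Saks and Szegedy \cite{BSS}. The use of a catalyst, and its removal by time-sharing, is due to Belovs and Yolcu \cite{BY} (see also \cite{BJY}). The bound for the sign uses an exponential progress measure, as in \v{S}palek's multiplicative adversary \cite{Spa}, defined on isotypic components as in \cite{AMRR,Ros}. The new ingredients are the one-query moves of Lemmas \ref{move} and \ref{catalyst}, the entropy estimate of Section \ref{sec:perm}, and Lemma \ref{rowcol}.

Section \ref{sec:defs} defines the models and states the main theorem. Its first two parts are proved in Section \ref{sec:double} and its third in Section \ref{sec:add}. Section \ref{sec:perm} applies it to $S_n$, and Section \ref{sec:sharp} contains the examples showing sharpness. Section \ref{sec:old} returns to known examples.

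All representations are finite dimensional and unitary; see \cite{Ser} for the general theory and \cite{Sag} for $S_n$. We write $d_\lambda$ and $\chi_\lambda$ for the dimension and character of an irreducible $\lambda$. The set of irreducibles appearing in $W$ is $I(W)$, and $Y^\uparrow$ is the representation of $G$ induced from $Y$.

\section{Quantum learning from two-register oracles}\label{sec:defs}

\subsection{In-place vs.\ two-register: definitions}

Fix a finite group $G$ and a subgroup $H$. An \emph{oracle family} is any assignment of a unitary $U_g$ to each $g\in G$. A $t$-query algorithm alternates $t$ applications of $U_g\otimes I$ with unitaries independent of $g$. It then measures and outputs a left coset of $H$. Its success probability is the probability of outputting $gH$ for uniformly random $g$.

An irreducible representation $Y$ of any subgroup of $G$ defines a probability measure on $\Irr(G)$:
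\[
p_Y(\lambda)=\frac{d_\lambda\,\langle\chi_\lambda,\chi_{Y^\uparrow}\rangle}{\dim Y^\uparrow}.
\]
Given a representation $\pi:G\to U(V)$, put
\[
I_t=I(V^{\otimes t}),\qquad P_t=\max_{Y\in\Irr(H)}p_Y(I_t).
\]

\begin{thm}[{\cite[Sections 2 and 5]{CP}}]\label{CPthm}
For the family $U_g=\pi(g)$, the optimal success probability with $t$ queries is $P_t$. It can be achieved on every input $g$.
\end{thm}

Now let $G$ act on a finite set $\Omega$ and take $V=\C\Omega$. Then $\pi(g)$ is the in-place oracle. Give $\Omega$ any abelian group law $+$, which need not be related to the action. The two-register oracle, also called the evaluation oracle, is
\[
O_g|x,b\rangle=|x,b+gx\rangle\qquad(x,b\in\Omega).
\]
Let $P^{\ev}_t$ be the optimal success probability with $t$ queries to $O_g$.

\subsection{Walks on irreducible representations}

Let $G_x$ be the stabilizer of $x\in\Omega$. A \emph{walk of length $j$} is a sequence
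\[
\lambda^{(0)},\nu^{(1)},\lambda^{(1)},\dots,\nu^{(j)},\lambda^{(j)}.
\]
Here $\lambda^{(0)}$ is the trivial representation of $G$, each $\nu^{(i)}$ is an irreducible representation of some point stabilizer, and both $\lambda^{(i-1)}$ and $\lambda^{(i)}$ appear in $(\nu^{(i)})^\uparrow$. We have $\lambda\otimes\C\Omega\cong\bigoplus_x(\lambda|_{G_x})^\uparrow$, with $x$ running over orbit representatives. By Frobenius reciprocity, $I_t$ is therefore the set of endpoints of walks of length $t$. A walk may stand still, so this is also the set of endpoints of walks of length at most $t$.

Consider a random walk with an arbitrary law and a random length $j\le t$. Let $q_i$ be the conditional law of $\lambda^{(i)}$ given $j$ and all earlier terms, including $\nu^{(i)}$. The \emph{cost} of the random walk is
\[
\E\sum_{i=1}^{j}D\big(q_i\,\|\,p_{\nu^{(i)}}\big),\qquad\text{where}\quad D(q\|p)=\sum_\lambda q(\lambda)\ln\frac{q(\lambda)}{p(\lambda)}.
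\]
Let $\cE_t$ be the infimum of the cost over random walks of length at most $t$ whose endpoint has law $p_Y(\,\cdot\mid I_t)$ for some $Y\in\Irr(H)$ with $p_Y(I_t)=P_t$. This number is finite. It depends only on the characters of $G$, $H$ and the point stabilizers.

\subsection{The main theorem}

\begin{thm}\label{main}
Let $H$ be a subgroup of a finite group $G$.
\begin{enumerate}
\item[(a)] Let $V$ be any representation of $G$. Suppose each matrix entry of the family $U_g$, as a function of $g$, is a linear combination of matrix coefficients of $V$. Then every $t$-query algorithm succeeds with probability at most $P_t$. In particular $P_t^{\ev}\le P_t$ when $V=\C\Omega$.
\item[(b)] If $V=\C\Omega$ and $H$ is normal, then $P^{\ev}_{2t}\ge P_t$.
\item[(c)] If $V=\C\Omega$ and $H$ is normal, then for every integer $L\ge1$,
\[
\sqrt{P^{\ev}_{t+L}}\ \ge\ \sqrt{P_t}-\sqrt{8\cE_t/L}.
\]
\end{enumerate}
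The algorithms in (b) and (c) achieve these bounds on every input.
\end{thm}

Informally, an in-place query can take any step of a walk. A two-register query can take a random step with law $p_\nu$. Choosing the step costs a second query, while merely biasing it costs only the relative entropy of the bias.

\section{Doubling the queries suffices}\label{sec:double}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\mathcal F\subseteq\ell^2(G)$ be the span of the matrix coefficients of $V^{\otimes t}$. The orthogonal projection $\Pi$ onto $\mathcal F$ has entries
\[
\Pi(g,h)=\frac1{|G|}\sum_{\lambda\in I_t}d_\lambda\chi_\lambda(gh^{-1}).
\]
Let $1_c$ be multiplication by the indicator of a left coset $c=aH$. Identify $c$ with $H$ by $ah\leftrightarrow h$, and decompose each $\chi_\lambda|_H$ into irreducibles. By Frobenius reciprocity, $1_c\Pi1_c$ has entries
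\[
\sum_{Y\in\Irr(H)}p_Y(I_t)\cdot\frac{\dim Y}{|H|}\chi_Y(hh'^{-1}).
\]
The second factors are the isotypic projections of $\ell^2(H)$. Hence $\|1_c\Pi1_c\|=P_t$, and so $\|1_c\phi\|^2\le P_t\|\phi\|^2$ for all $\phi\in\mathcal F$.

After enlarging the workspace, we may assume that the algorithm measures in an orthonormal basis $\{z\}$ and answers $c(z)$ on outcome $z$. The amplitude $\phi_z(g)$ of $z$ is a linear combination of products of $t$ entries of $U_g$, so $\phi_z\in\mathcal F$. The success probability is
\[
\frac1{|G|}\sum_z\|1_{c(z)}\phi_z\|^2\le\frac{P_t}{|G|}\sum_z\|\phi_z\|^2=P_t.
\]
Finally, each entry of $O_g$ is either zero or the indicator of an event $gx=y$, which is a matrix coefficient of $\C\Omega$.
\end{proof}

For $V=\C\Omega$ the hypothesis of (a) also holds for the direct sum of $I$, $\pi(g)$, $\pi(g)^{-1}$, $O_g$ and $O_{g^{-1}}$. So no combination of these oracles beats $P_t$.

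\subsection{The lower bound}

The Gram matrix of a family of vectors $(\psi_g)_{g\in G}$ is $K(g,h)=\langle\psi_g|\psi_h\rangle$. Write $K\to K'$ if some family $(\psi_g)$ has Gram matrix $K$ and the family $((O_g\otimes I)\psi_g)$ has Gram matrix $K'$. We omit the factor $I$ from now on. The following facts are standard.

\begin{lem}\label{gram}
\begin{enumerate}
\item[(i)] $K\to K$ for every positive semidefinite $K$, and $K\to K'$ implies $K'\to K$.
\item[(ii)] Relations $K\to K'$ may be added and multiplied by nonnegative scalars.
\item[(iii)] Suppose $K_0\to K_1\to\dots\to K_t$, and let $(\psi_g)$ and $(\psi'_g)$ have Gram matrices $K_0$ and $K_t$. Then, in a large enough workspace, a $t$-query unitary circuit sends $\psi_g$ to $\psi'_g$ for every $g$.
\end{enumerate}
\end{lem}

\begin{proof}
A query does nothing when the second register is in uniform superposition. Conjugating $O_g$ by $b\mapsto-b$ gives $O_g^{-1}$. This proves (i). For (ii), take direct sums in the workspace. For (iii), two families with the same Gram matrix differ by a unitary independent of $g$.
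\end{proof}

For a real function $m$ on $\Irr(G)$ define
\[
[m](g,h)=\sum_\lambda m(\lambda)\frac{\chi_\lambda(g^{-1}h)}{d_\lambda}.
\]
If $m\ge0$, this matrix is positive semidefinite and its diagonal entries equal the total mass of $m$. We write $[\lambda]$ when $m$ is the point mass at $\lambda$. For the trivial representation this is the all-ones matrix, which is the Gram matrix of an algorithm's initial state.

\begin{lem}\label{move}
Let $\nu$ be an irreducible representation of a point stabilizer. Then $[\alpha]\to[p_\nu]$ for every probability measure $\alpha$ on $I(\nu^\uparrow)$.
\end{lem}

\begin{lem}\label{measure}
Let $H$ be normal, let $p_Y(I_t)=P_t$, and let $q=p_Y(\,\cdot\mid I_t)$. There are states $(\psi_g)$ with Gram matrix $[q]$ and a projective measurement which, applied to any $\psi_g$, returns $gH$ with probability at least $P_t$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}(b) from Lemmas \ref{move} and \ref{measure}]
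Each $\lambda\in I_t$ is the endpoint of a walk of length $t$. For every step of this walk, Lemmas \ref{move} and \ref{gram}(i) give
\[
[\lambda^{(i-1)}]\to[p_{\nu^{(i)}}]\to[\lambda^{(i)}].
\]
So a chain of $2t$ arrows leads from the all-ones matrix to $[\lambda]$. Averaging these chains with weights $q(\lambda)$ gives a chain of $2t$ arrows ending at $[q]$. By Lemma \ref{gram}(iii), $2t$ queries prepare the states of Lemma \ref{measure}.
\end{proof}

Both lemmas use the same notation. Let $\rho$ be the action of $G$ on an induced representation $W=Y^\uparrow$, and put $\tr=\Tr/\dim W$. We regard $\operatorname{End}(W)$ as a Hilbert space with inner product $\tr(A^*B)$. A real function $b$ on $I(W)$ also denotes the operator acting as $b(\lambda)$ on the $\lambda$-isotypic component. This operator commutes with $\rho$, and
\begin{equation}\label{eq:trace}
\tr\big(b\,\rho(g^{-1}h)\big)=[b\,p_Y](g,h).
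\end{equation}

\begin{proof}[Proof of Lemma \ref{move}]
Let $\nu\in\Irr(G_{x_0})$ and $W=\nu^\uparrow$. Then $W=\bigoplus_yW_y$, with $y$ running over the orbit of $x_0$. Each $W_y$ is an irreducible representation of $G_y$, and the projections $E_y$ onto these summands satisfy $\rho(g)E_y=E_{gy}\rho(g)$.

By Schur's lemma, $E_ybE_y$ is a scalar multiple of $E_y$. The scalar does not depend on $y$, because $b$ commutes with $\rho$. Taking traces gives
\begin{equation}\label{eq:schur}
E_y\,b\,E_y=\bar b\,E_y,\qquad \bar b=\sum_\lambda b(\lambda)p_\nu(\lambda).
\end{equation}
Put $a=\sqrt{\alpha/p_\nu}$, so that $E_ya^2E_y=E_y$. For a real function $b$ define
\begin{equation}\label{eq:Psi}
\Psi_g(b)=\sum_{x,y}|x,y\rangle\otimes aE_y\,b\,\rho(g)E_x,
\end{equation}
where $x$ and $y$ run over the orbit and the last factor is a workspace vector in $\operatorname{End}(W)$. Then
\begin{equation}\label{eq:gramPsi}
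\langle\Psi_g(b)|\Psi_h(b)\rangle=\sum_{x,y}\tr\big(E_x\rho(g)^{-1}bE_ya^2E_yb\rho(h)E_x\big)=[b^2p_\nu](g,h).
\end{equation}
When $b=1$, only the terms with $y=gx$ survive in \eqref{eq:Psi}. Therefore
\begin{equation}\label{eq:before}
O_g^{-1}\Psi_g(1)=\sum_x|x,0\rangle\otimes a\rho(g)E_x.
\end{equation}
By \eqref{eq:trace}, this family has Gram matrix $[a^2p_\nu]=[\alpha]$. A query turns it into $\Psi_g(1)$, which has Gram matrix $[p_\nu]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{measure}]
Take $W=Y^\uparrow$ and $\psi_g=P_t^{-1/2}\,1_{I_t}\rho(g)$. By \eqref{eq:trace}, the Gram matrix is $[q]$. Since $H$ is normal, the character of $W$ vanishes outside $H$. Hence the subspaces $\operatorname{span}\{\rho(g):g\in c\}$ are orthogonal for distinct cosets $c$. Measure which of them contains the state, assigning their orthogonal complement to any one outcome. The unit vector $\rho(g)$ lies in the subspace of $gH$, and its inner product with $\psi_g$ is $\sqrt{P_t}$.
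\end{proof}

\subsection{Query complexity}

Parts (a) and (b) have an immediate consequence.

\begin{cor}
Let $H$ be normal, and fix any error probability, possibly zero. Let $Q$ be the least $t$ for which $P_t$ reaches the required success probability. Then the two-register query complexity lies between $Q$ and $2Q$.
\end{cor}

In particular, the quantum base sizes defined in \cite{CP} determine, within a factor of $2$, how many standard queries identify an element of a permutation group.

\section{An additive number of extra queries}\label{sec:add}

The proof of part (c) uses an auxiliary family of vectors, a \emph{catalyst}, which takes part in a query and is returned unchanged. Call the largest diagonal entry of a positive semidefinite matrix its \emph{size}.

\begin{lem}\label{catalyst}
Let $\nu$ be an irreducible representation of a point stabilizer, and let $\alpha,q$ be probability measures on $I(\nu^\uparrow)$. There is a positive semidefinite $Z$ of size at most $8D(q\|p_\nu)$ such that $[\alpha]+Z\to[q]+Z$.
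\end{lem}

\begin{lem}\label{pipeline}
Suppose $K_{i-1}+Z_i\to K_i+Z_i$ for $1\le i\le t$, with all matrices positive semidefinite. Put $Z=\sum_iZ_i$. For every $L\ge1$, a chain of $t+L-1$ arrows leads from $K_0+Z/L$ to $K_t+Z/L$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}(c) from Lemmas \ref{catalyst} and \ref{pipeline}]
Take a random walk of cost $\cE$ as in the definition of $\cE_t$, with endpoint law $q$. Put $K_i=\E[\lambda^{(\min(i,j))}]$, the average of the corresponding matrices. Then $K_0$ is the all-ones matrix and $K_t=[q]$.

Condition on $j$ and on the terms preceding $\lambda^{(i)}$. If $i\le j$, apply Lemma \ref{catalyst} to the point mass at $\lambda^{(i-1)}$ and the measure $q_i$. If $i>j$, use $K\to K$. Averaging gives $K_{i-1}+Z_i\to K_i+Z_i$, and $Z=\sum_iZ_i$ has size at most $8\cE$.

Let $(z_g)$ have Gram matrix $Z/L$, let $(\psi_g)$ be the states of Lemma \ref{measure}, and let $\psi^0$ be a fixed unit vector. By Lemmas \ref{pipeline} and \ref{gram}(iii), there is a circuit $\mathcal A_g$ with at most $t+L$ queries such that
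\[
\mathcal A_g(\psi^0\oplus z_g)=\psi_g\oplus z_g.
\]
Run this circuit on $\psi^0\oplus0$, and apply the measurement of Lemma \ref{measure}, extended arbitrarily to the other summand. If $\Lambda$ is the projection for the correct answer, then
\[
\|\Lambda\mathcal A_g(\psi^0\oplus0)\|\ge\|\Lambda(\psi_g\oplus z_g)\|-\|z_g\|\ge\sqrt{P_t}-\sqrt{8\cE/L}.
\]
The cost is a continuous function on a compact set of laws, so we may take $\cE=\cE_t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{catalyst}]
Write $p=p_\nu$ and $r=q/p$. We construct two catalysts and then combine them.

\emph{A catalyst of size $1$.} Adding $[\alpha]\to[p]$ to $[p]\to[q]$ shows that $Z=[p]$ works.

\emph{A catalyst of size $\frac12\Var_p(r)$.} Put $b=(r-1)/2$, so that $\bar b=0$. Let $N$ be the Gram matrix of the family $O_g^{-1}\Psi_g(b)$. By \eqref{eq:gramPsi} and Lemma \ref{gram}(i),
\begin{equation}\label{eq:reset}
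[b^2p]\to N,
\end{equation}
and both matrices have diagonal entries $\frac14\Var_p(r)$.

By \eqref{eq:schur}, the coefficient of $|x,gx\rangle$ in $\Psi_g(b)$ is $aE_{gx}bE_{gx}\rho(g)=0$. So $O_g^{-1}\Psi_g(b)$ has no component with $0$ in the second register. By \eqref{eq:before}, it is orthogonal to $O_h^{-1}\Psi_h(1)$ for all $g$ and $h$. The family $O_g^{-1}\Psi_g(1+b)$ thus has Gram matrix $[\alpha]+N$. Since $(1+b)^2=r+b^2$, we obtain
\[
[\alpha]+N\to[(1+b)^2p]=[q]+[b^2p].
\]
Adding \eqref{eq:reset} shows that $Z=N+[b^2p]$ works.

\emph{Combining them.} Put $\eta=\E_p(\sqrt r-1)^2$. By Jensen's inequality,
\[
D(q\|p)\ge-2\ln\E_p\sqrt r\ge2(1-\E_p\sqrt r)=\eta.
\]
For all $r\ge0$ we have
\[
\max(r-2,0)\le2(\sqrt r-1)^2,\qquad(\min(r,2)-1)^2\le6(\sqrt r-1)^2.
\]
Let $\beta=\E_p\max(r-2,0)$, so $\beta\le2\eta$. If $\beta\ge\frac12$, the first catalyst has size $1\le4\eta$.

Otherwise write $q=(1-\beta)q'+\beta q''$, where $q',q''$ are probability measures and $(1-\beta)q'=\min(r,2)\,p$. Use the second catalyst for $q'$ and the first for $q''$, with weights $1-\beta$ and $\beta$. The total size is
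\[
\frac{\Var_p(\min(r,2))}{2(1-\beta)}+\beta\le6\eta+2\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{pipeline}]
We run $L$ copies of the process, each one step behind the last, so that they can share the catalysts. Set $K_i=K_0$ for $i<0$ and $K_i=K_t$ for $i>t$. Set $Z_i=0$ unless $1\le i\le t$. Define
\[
M_s=\frac1L\Big(Z+\sum_{i=s-L+1}^{s}K_i\Big).
\]
Then $M_0=K_0+Z/L$ and $M_{t+L-1}=K_t+Z/L$. To get $M_{s-1}\to M_s$, add the relations $K_{i-1}+Z_i\to K_i+Z_i$ for $s-L<i\le s$ to the relations $Z_i\to Z_i$ for all other $i$, and divide by $L$.
\end{proof}

\section{Application to identifying a permutation}\label{sec:perm}

Let $G=S_n$ act on $n\ge2$ points, and let $H$ be trivial. Then $p_Y$ is the Plancherel measure $\Pl_n(\lambda)=d_\lambda^2/n!$. As shown in \cite[Section 4]{CP}, $I_t$ consists of the partitions with $\lambda_1\ge n-t$, so
\[
P_t=\Pl_n(\lambda_1\ge n-t).
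\]
Baik, Deift and Johansson \cite[Theorem 1.1]{BDJ} proved that under $\Pl_n$ the variable $(\lambda_1-2\sqrt n)/n^{1/6}$ converges in distribution to the Tracy--Widom law. Its distribution function $F$ is continuous and strictly increasing.

\begin{thm}\label{perm}
For the problem of identifying an element of $S_n$, the following hold.
\begin{enumerate}
\item For all $t\ge0$ and $L\ge1$, we have $P^{\ev}_{t+L}\ge P_t-14\sqrt{\ln(n+1)/L}$.
\item $\sup_t|P^{\ev}_t-P_t|\to0$ as $n\to\infty$.
\item For fixed $\epsilon\in(0,1)$, the number of two-register queries needed to succeed with probability $1-\epsilon$ is $n-2\sqrt n-F^{-1}(\epsilon)n^{1/6}+o(n^{1/6})$.
\end{enumerate}
\end{thm}

\begin{proof}
The main task is to show
\begin{equation}\label{eq:cost}
\cE_t\le5\ln(n+1)+2\ln(1/P_t).
\end{equation}

Let $\hk(\lambda)$ be the product of the hook lengths of $\lambda$, so that $d_\lambda=|\lambda|!/\hk(\lambda)$. For $k\ge\tau_1$, let $(k,\tau)$ be the partition obtained by placing a row of length $k$ on top of $\tau$. Writing $\tau'_a$ for the length of column $a$ of $\tau$, we have
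\[
\hk((k,\tau))=\hk(\tau)\,r_k(\tau),\qquad r_k(\tau)=\prod_{a=1}^k(k-a+1+\tau'_a).
\]
If $\lambda$ is obtained by adding a box to $\nu\vdash n-1$, the branching rule gives $p_\nu(\lambda)=d_\lambda/(nd_\nu)=\hk(\nu)/\hk(\lambda)$. This is Kerov's transition measure \cite{Ker}.

\emph{The walk.} Sample $\lambda=(m,\tau)$ from $\Pl_n(\,\cdot\mid I_t)$, and put $j=n-m\le t$. Choose a uniformly random standard tableau of shape $\tau$, viewed as a chain $\emptyset=\tau^{0}\subset\dots\subset\tau^{j}=\tau$. Set
\[
\lambda^{(i)}=(n-i,\tau^{i}),\qquad\nu^{(i)}=(n-i,\tau^{i-1}),
\]
where $\nu^{(i)}$ is a representation of $S_{n-1}$. These are partitions because $n-i\ge m\ge\tau_1$. They form a walk $w$ ending at $\lambda$, which has probability
\[
\Pr[w]=\frac{\Pl_n(\lambda)}{P_t\,d_\tau}=\frac{\kappa(\lambda)}{P_t\,\hk(\tau)},\qquad\text{where}\quad\kappa(\lambda)=\frac{n!}{(n-m)!\;r_m(\tau)^2}.
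\]

Let $R(w)=\prod_ip_{\nu^{(i)}}(\lambda^{(i)})$. The box added at step $i$ lies in a column $a\le m$. It increases by one a single factor of $r_{n-i}(\tau^{i-1})$, and that factor is at least $n-i-m+1=j-i+1$. Hence
\[
R(w)\ge\prod_{i=1}^j\frac{\hk(\tau^{i-1})}{\hk(\tau^{i})}\cdot\frac{j-i+1}{j-i+2}=\frac1{(j+1)\hk(\tau)}\ge\frac1{n\,\hk(\tau)}.
\]
Since $\nu^{(i)}$ is determined by $\lambda^{(i-1)}$, the product of the numbers $q_i(\lambda^{(i)})$ is $\Pr[w\mid j]$. The length $j$ takes at most $n$ values, so its entropy is at most $\ln n$. The cost of the walk is therefore
\begin{equation}\label{eq:cost2}
\E\ln\frac{\Pr[w\mid j]}{R(w)}\le\ln n+\E\ln\frac{n\,\kappa(\lambda)}{P_t}\le\ln\frac{n^2\,\E_{\Pl_n}\kappa}{P_t^2}.
\end{equation}
The last step uses Jensen's inequality and $\E\kappa\le\E_{\Pl_n}\kappa/P_t$.

\emph{The mean of $\kappa$.} We duplicate the first row of $\lambda=(m,\tau)$ to obtain the partition $(m,\lambda)$ of $n+m$. Comparing factors gives
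\[
r_m(\lambda)\le r_m(\tau)\prod_{a=1}^m\frac{m-a+2}{m-a+1}=(m+1)\,r_m(\tau).
\]
Since $(n+m)!/n!\ge n!/(n-m)!$, it follows that
\[
\frac{\Pl_{n+m}((m,\lambda))}{\Pl_n(\lambda)}=\frac{(n+m)!}{n!\;r_m(\lambda)^2}\ge\frac{\kappa(\lambda)}{(m+1)^2}.
\]
For fixed $m$ the map $\lambda\mapsto(m,\lambda)$ is injective, and $\Pl_{n+m}$ has total mass $1$. So $\sum_{\lambda_1=m}\Pl_n(\lambda)\kappa(\lambda)\le(m+1)^2$. Summing over $m$ gives $\E_{\Pl_n}\kappa\le n(n+1)^2$. Together with \eqref{eq:cost2}, this proves \eqref{eq:cost}.

\emph{Conclusion.} Since $x\ln(1/x)\le1/e$, inequality \eqref{eq:cost} gives $P_t\cE_t\le6\ln(n+1)$. By Theorem \ref{main}(c),
\[
P^{\ev}_{t+L}\ge P_t-2\sqrt{8P_t\cE_t/L}\ge P_t-14\sqrt{\ln(n+1)/L}.
\]
This is part 1.

For part 2, take $L=\lceil n^{1/12}\rceil$. When $t\ge L$ we have $P_{t-L}-o(1)\le P_t^{\ev}\le P_t$, uniformly in $t$. The difference $P_t-P_{t-L}$ is the probability that $\lambda_1$ lies in a given interval of length $L=o(n^{1/6})$. It tends to $0$ uniformly, by \cite{BDJ} and the continuity of $F$. When $t<L$ we have $P_t^{\ev}\le P_t\le P_L\to0$.

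Part 3 follows, because $P_t\to1-F(-c)$ when $t=n-2\sqrt n+(c+o(1))n^{1/6}$.
\end{proof}

\section{Examples separating the two models}\label{sec:sharp}

\subsection{Finding the sign of a permutation}

For $G=S_n$ and $H=A_n$ we have $P_{\lfloor n/2\rfloor}=1$ by \cite[Theorem 6.3]{CP}. The next theorem therefore shows that no constant smaller than $2$ works in Theorem \ref{main}(b).

\begin{thm}\label{sign}
There is an absolute constant $C$ with the following property. An algorithm making at most $n-Cn^{5/6}$ queries to $O_g$ and $O_{g^{-1}}$ finds the sign of a uniformly random $g\in S_n$ with probability at most $\frac12+\exp(-n^{2/3})$.
\end{thm}

An in-place query can move a box from the first row of a diagram directly to its first column. The idea of the proof is that a two-register query almost cannot, once the row and column are both long.

Let $S_n$ act on $\ell^2(S_n)$ by $(\sigma f)(g)=f(g\sigma)$. Let $\Pi_\lambda$ be its isotypic projections, and let $\Pi^i_\nu$, for $\nu\vdash n-1$, be those of the stabilizer of $i$. Write $s_{ij}$ for a transposition, and put $X_i=\sum_{j\ne i}s_{ij}$. This Jucys--Murphy element commutes with the stabilizer of $i$. On the image of $\Pi_\lambda\Pi^i_\nu$ it acts as the content $c(\lambda/\nu)$, the column index minus the row index of the box $\lambda/\nu$ \cite{OV}.

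We need the known variance of the transition measure \cite{Ker}:
\begin{equation}\label{eq:var}
\sum_\lambda p_\nu(\lambda)\,c(\lambda/\nu)^2=n-1.
\end{equation}
Indeed, the left side is $\Tr(\Pi^1_\nu X_1^2)/\Tr\Pi^1_\nu$. The element $X_1^2-(n-1)$ is a sum of $3$-cycles moving $1$, and these contribute nothing to the trace.

Fix a function $\xi$ from $\{1,\dots,n\}$ to the unit circle, and let $u_i$ be multiplication by $\xi(g(i))$. The operators $u_i$ and their adjoints all commute, and $\sigma u_i\sigma^{-1}=u_{\sigma(i)}$. In particular $u_i$ commutes with every $\Pi^i_\nu$.

\begin{lem}\label{rowcol}
Suppose the first row and first column of $\nu\vdash n-1$ both have length at least $k\ge1$. Let $\lambda$ and $\mu$ be obtained by adding a box to the first row and to the first column, respectively. Then $\|\Pi_\lambda u_i\Pi_\mu\|\le C_1n^{3/2}/k^2$ for an absolute constant $C_1$.
\end{lem}

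\begin{proof}[Proof of Theorem \ref{sign} from Lemma \ref{rowcol}]
Put $s=n^{-1/6}$, $k=\lceil ns\rceil$ and $\delta=C_1s$, so that $\delta\ge C_1n^{3/2}/k^2$. With $\lambda'$ denoting the conjugate partition, define
\[
\Phi(\lambda)=\max(\lambda_1,k)-\max(\lambda_1',k),\qquad\Phi=\sum_\lambda\Phi(\lambda)\Pi_\lambda.
\]
Let $\psi_g$ be the state of the algorithm on input $g$, and put $\Psi=(n!)^{-1/2}\sum_g|g\rangle\otimes\psi_g$. We follow the quantity $\langle\Psi|e^{-s\Phi}|\Psi\rangle$. It starts at $e^{-s(n-k)}$, and the unitaries between queries do not change it.

In the Fourier basis of the second register, a query to $O_g$ is a direct sum of operators $u=u_i$, with $\xi$ a character of $(\Omega,+)$. Both $u$ and $\Phi$ preserve the image of each $\Pi^i_\nu$. On that image, $\Phi=\Phi(\nu)+\Delta$ with $\Delta=A-B$, where $A$ and $B$ are the following projections. If $\nu_1\ge k$, then $A$ projects onto the component obtained by adding a box to the first row; otherwise $A=0$. The projection $B$ is defined in the same way using the first column.

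Lemma \ref{rowcol}, applied to $\bar\xi$, gives $\|Au^*B\|\le\delta$. The sum of two projections has norm at most $1$ plus the norm of their product, so $A+u^*Bu\le1+\delta$. Hence
\[
\Delta-u^*\Delta u\le1+\delta.
\]
Now $1-s\Delta\le e^{-s\Delta}\le1-s\Delta+s^2$ and $e^{-s\Delta}\ge e^{-s}$. Therefore
\[
u^*e^{-s\Delta}u\le e^{-s\Delta}+s(1+\delta+s)\le\big(1+e^ss(1+\delta+s)\big)e^{-s\Delta}\le e^{s+C_2s^2}e^{-s\Delta}
\]
for an absolute constant $C_2$. So a query to $O_g$ multiplies our quantity by at most $e^{s+C_2s^2}$. The same holds for $O_{g^{-1}}$, because the map $f(g)\mapsto f(g^{-1})$ commutes with every $\Pi_\lambda$.

Take $C=C_2+4$. After $t\le n-Cns$ queries, using $k\le2ns$, we have
\[
\langle\Psi|e^{-s\Phi}|\Psi\rangle\le\exp(sk-Cns^2+C_2ns^2)\le\exp(-2n^{2/3}).
\]
Split $\Psi=\Psi_++\Psi_0$ according to whether $\Phi>0$ or $\Phi\le0$. Then $\|\Psi_0\|\le\exp(-n^{2/3})$.

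The success probability is $\frac12+\frac12\langle\Psi|\operatorname{sgn}\otimes\Lambda|\Psi\rangle$, where $\Lambda$ is the difference of the two measurement operators and $\|\Lambda\|\le1$. Multiplication by $\operatorname{sgn}$ exchanges the components $\lambda$ and $\lambda'$, and $\Phi(\lambda')=-\Phi(\lambda)$. So $\langle\Psi_+|\operatorname{sgn}\otimes\Lambda|\Psi_+\rangle=0$. The success probability is thus at most $\frac12+\|\Psi_0\|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rowcol}]
Fix a smooth function $\theta:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,\frac12]$ and $1$ on $[1,\infty)$. The Fourier transform of $\theta'$ is integrable, and $\|e^{i\omega S}-e^{i\omega S'}\|\le|\omega|\,\|S-S'\|$ for Hermitian $S,S'$. Fourier inversion therefore gives $\|\theta(S)-\theta(S')\|\le C_0\|S-S'\|$ for an absolute constant $C_0$. Put
\[
M_i=\theta(X_i/k)\,u_i\,\theta(-X_i/k).
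\]

For $i\ne j$, the element $X_j-s_{ij}$ is a sum of permutations fixing $i$, so it commutes with $X_i$ and $u_i$. Thus $\theta(\pm X_j/k)$ is within $C_0/k$ of an operator commuting with $X_i$, $u_i$ and $u_i^*$. The same is true with $i$ and $j$ exchanged. Each factor of $M_i^*$ therefore commutes with each factor of $M_j$ up to an error of norm at most $2C_0/k$. All factors are contractions, so
\[
\|M_i^*M_j-M_jM_i^*\|\le18C_0/k.
\]
Using $s_{ij}M_i=M_js_{ij}$, we obtain the identity
\[
\sum_iM_i^*X_iM_i-\sum_jM_jX_jM_j^*=\sum_{i\ne j}(M_i^*M_j-M_jM_i^*)\,s_{ij}.
\]
By the support of $\theta$, we have $M_i^*X_iM_i\ge0$ and $-M_jX_jM_j^*\ge\frac k2M_jM_j^*$. Consequently
\begin{equation}\label{eq:sumM}
\sum_jM_jM_j^*\le36C_0\,n^2/k^2.
\end{equation}

Let $T_i=\Pi_\lambda u_i\Pi_\mu$. The only partition of $n-1$ contained in both $\lambda$ and $\mu$ is $\nu$, so $T_i=\Pi_\lambda\Pi^i_\nu u_i\Pi^i_\nu\Pi_\mu$. The same identity holds with $M_i$ in place of $u_i$. Since $c(\lambda/\nu)\ge k$ and $c(\mu/\nu)\le-k$, we get $T_i=\Pi_\lambda M_i\Pi_\mu$. Hence $\sum_iT_iT_i^*$ also satisfies the bound \eqref{eq:sumM}.

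Write the image of $\Pi_\lambda$ as $V_\lambda\otimes\mathcal M$, with $V_\lambda$ irreducible. The operator $T_1T_1^*$ commutes with the stabilizer of $1$ and is supported on its $\nu$-isotypic part. The branching rule is multiplicity free, so $T_1T_1^*=e\otimes S$, where $e$ projects onto the copy of $\nu$ in $V_\lambda$. The operators $T_iT_i^*$ are the conjugates of $T_1T_1^*$ by coset representatives of the stabilizer. Their sum commutes with $S_n$, and Schur's lemma gives
\[
\sum_iT_iT_i^*=\frac{nd_\nu}{d_\lambda}\,I\otimes S=\frac{I\otimes S}{p_\nu(\lambda)}.
\]
By \eqref{eq:var}, $p_\nu(\lambda)\le n/k^2$. So $\|T_i\|^2=\|S\|\le36C_0\,n^3/k^4$.
\end{proof}

\subsection{Subgroups that are not normal}

Let $Q$ and $Q^{\ev}$ be the numbers of in-place and two-register queries needed to succeed with probability $2/3$.

\begin{thm}\label{nonnormal}
For every permutation group $G$ and every subgroup $H$,
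\[
Q\le Q^{\ev}\le2Q\log_2|G:H|.
\]
The upper bound is achieved by a deterministic, nonadaptive classical algorithm. There are instances of arbitrarily large index with $Q=1$ and $Q^{\ev}=\Omega(\log|G:H|)$.
\end{thm}

\begin{proof}
The first inequality is Theorem \ref{main}(a). For the second, take an in-place algorithm with $Q$ queries that succeeds with probability at least $2/3$ on every input. Let $f(g)$ be the probability that it answers $H$. Then $f\ge2/3$ on $H$ and $f\le1/3$ elsewhere. Moreover, $f$ is a sum of functions each depending only on $g\mathbf x$ for one tuple $\mathbf x\in\Omega^{2Q}$.

Let $\Gamma$ be the pointwise stabilizer of the points chosen so far, starting with $\Gamma=G$. Suppose $\Gamma\not\le H$. We claim that some stabilizer $\Gamma_{\mathbf x}$ is intransitive on $\Gamma/(\Gamma\cap H)$. Otherwise $\Gamma=(\Gamma\cap H)\Gamma_{\mathbf x}$ for every $\mathbf x$. Then $g\mathbf x$ has the same distribution for $g$ uniform in $\Gamma$ as for $g$ uniform in $\Gamma\cap H$. So $f$ has the same mean on both groups, which is false.

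Some orbit of this $\Gamma_{\mathbf x}$ contains at most half of the cosets. After translating $\mathbf x$ by an element of $\Gamma$, it is the orbit of the trivial coset. Choosing the points of $\mathbf x$ then at least halves the index $|\Gamma:\Gamma\cap H|$. After at most $\log_2|G:H|$ rounds we have $\Gamma\le H$. The values of $g$ on the chosen points then determine $gH$.

For the example, let $G=GL_d(\F_2)$ act on $\Omega=\F_2^d$, with the usual addition and $d\ge2$. Let $H$ be the stabilizer of a nonzero row vector $v$. The index is $2^d-1$, and identifying $gH$ means finding $y=vg^{-1}$. One in-place query sends $\sum_x(-1)^{vx}|x\rangle$ to $\sum_x(-1)^{yx}|x\rangle$, so $Q=1$.

Van Apeldoorn and Gribling \cite[Theorem 1]{vAG} proved that $\Omega(d)$ two-register queries to $x\mapsto Mx$ are needed to distinguish, with bounded error, invertible $d\times d$ matrices $M$ over $\F_2$ from those of rank $d-1$. Given such an $M$, choose $R\in G$ uniformly and run a coset identification algorithm on $MR$ to obtain $y$. Compute $yMR$ with one more query, by the Bernstein--Vazirani algorithm, and accept if it equals $v$.

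If $M$ is invertible, we accept with probability at least $2/3$. If $M$ is singular, acceptance requires the uniformly random nonzero vector $vR^{-1}$ to lie in the row space of $M$, which has probability less than $1/2$. A constant number of repetitions distinguishes the two cases. Hence $Q^{\ev}=\Omega(d)$.
\end{proof}

\section{Previously studied examples}\label{sec:old}

In polynomial interpolation, group summation and van Dam's problem, the two-register oracles already form an abelian group \cite{Zha,CP}. Theorem \ref{CPthm} applies to them directly, and Theorem \ref{main}(a) gives a short proof of its optimality half.

The nonabelian examples of \cite{CP} were analyzed there only for in-place oracles. They all have $H$ normal, so Theorem \ref{main}(b) applies. For instance, the coset of the center of the Heisenberg group in \cite[Theorem 6.2]{CP} can be found with certainty using two standard queries, for any choice of the group law on $\Omega$.

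Our results concern queries only, and we do not claim that the circuits are efficient. We also do not obtain a closed formula for $P^{\ev}_t$ in general. For the sign of a permutation, Theorems \ref{perm} and \ref{sign} place the bounded error complexity between $n-O(n^{5/6})$ and $n-2\sqrt n+O(n^{1/6})$. The exact order of the saving remains open.

\end{document}
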